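\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\psii}{\psi^{(i)}}
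\newcommand{\Bl}[1]{\mathcal{B}^{#1,\,\mathrm{loc}}}
\newcommand{\Bw}{\mathcal{B}^{w,\,\mathrm{loc}}_{p,q}}
\newcommand{\Cl}[1]{\mathcal{C}^{#1}_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\title[Endpoint tightness and the Ising model]{An endpoint tightness criterion for random fields, and the exact regularity of the Ising magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a tightness criterion for random distributions in local Besov spaces with general weights, with no loss in the regularity exponent. We use it to determine exactly in which of these spaces the magnetization field of the critical planar Ising model is tight, on every domain and for all boundary conditions. We also prove a large deviation principle for this field, and show that its uniform modulus of regularity is $\lambda^{-1/8}(\log 1/\lambda)^{1/16}$, with an exact constant.
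\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to study random distributions at their critical exponent of regularity, and to obtain exact results for the planar Ising model. For a test function $\eta$ on $\R^d$, write $\eta_{\lambda,x} := \lambda^{-d}\eta((\,\cdot - x)/\lambda)$. The regularity of a distribution $f$ is read from the size of the function
\[
x \mapsto \la f,\eta_{\lambda,x}\ra \qquad (\lambda \to 0).
\]
The usual criteria of Kolmogorov type give this size up to a factor $\lambda^{-\eps}$. For Brownian motion, one knows what this factor conceals. There is no correction if the size is measured in $L^p$ with $p<\infty$ \cite{cie,ksv}, and there is L\'evy's logarithmic correction if $p=\infty$. The classical proofs use independent Gaussian coefficients, which the Ising field does not have.

Furlan and Mourrat \cite{fm} introduced local Besov spaces $\Bl{\al}_{p,q}(U)$ on open sets $U\subset\R^d$, and a tightness criterion involving only finitely many test functions $\phi$, $(\psii)_{1\le i<2^d}$ of class $C^r$. In these spaces, the $L^p$ size of $f$ at scale $2^{-n}$ is multiplied by $2^{\al n}$, and the result is measured in $\ell^q$. To resolve the critical exponent, we replace $2^{\al n}$ by a general weight $w=(w_n)$, and denote the resulting separable space by $\Bw(U)$; see Definition~\ref{d.besov}. We write $\ell^q_0$ for $\ell^q$ if $q<\infty$, and for the space of sequences tending to zero if $q=\infty$. We also set
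\[
L_p(n) := 1 \quad (p<\infty), \qquad L_\infty(n) := n+1 .
\]
Here is our criterion when $U=\R^d$. The general case is Theorem~\ref{t.tight}.

\begin{thm}
\label{t.easy}
Let $p,q\in[1,\infty]$, $|\be|<r-1$, and let $w$ be a weight. Let $(f_m)$ be a family of random distributions on $\R^d$ such that $(\la f_m,\phi_{1,x}\ra)_m$ is tight for each $x\in\Z^d$. Write $\xi_{n,x} := 2^{n\be}\la f_m,\psii_{2^{-n},x}\ra$. The bounds below are assumed for all $m$, $i$, $n\in\N$ and $x,y\in 2^{-n}\Z^d$.

\noindent (1) Assume that $\E|\xi_{n,x}|^s\le C$ for some $s\in[1,\infty)$. Then $(f_m)$ is tight in $\Bw(\R^d)$ provided that
\begin{equation}
\label{e.cond1}
\Big(w_n\, 2^{-n\be+nd\left(\frac1s-\frac1p\right)_+}\Big)_n \in \ell^{\min(s,q)} .
\end{equation}
If \eqref{e.cond1} fails, then some random distribution satisfies the assumption and is almost surely not in $\Bw(\R^d)$.

\noindent (2) Assume that for some $\gamma\ge1$ and $\delta>0$, and every $1$-Lipschitz $G:\R\to\R$,
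\begin{equation}
\label{e.hyp2}
\E\exp\big(|\xi_{n,x}/C|^\gamma\big)\le2, \qquad \Cov\big(G(\xi_{n,x}),G(\xi_{n,y})\big)\le C(1+2^n|x-y|)^{-\delta}.
\end{equation}
Then $(f_m)$ is tight in $\Bw(\R^d)$ provided that $\big(w_n2^{-n\be}L_p(n)^{1/\gamma}\big)_n\in\ell^q_0$.
\end{thm}

Part (1) is the best conclusion that can be drawn from the moment assumption of \cite{fm}. Part (2) shows that a small amount of decorrelation gives the same picture as for Brownian motion.

\smallskip

Our main results concern the critical Ising model on $U_a := U\cap a\Z^2$, where $U\subset\R^2$ is any non-empty open set and $a\in(0,1]$. The boundary condition is arbitrary and may depend on $a$ (see Subsection~\ref{s.model}). With $S_a(y)$ the square of side $a$ centred at $y$, the magnetization field is the function on $\R^2$ given by
\begin{equation}
\label{e.def.Phi}
\Phi_a := a^{-\frac18}\sum_{y\in U_a}\sigma_y\,\mathbf 1_{S_a(y)} .
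\end{equation}
A \emph{limit point} is a limit in law of $\Phi_{a_j}$ in $\Bl{-1}_{\infty,\infty}(U)$, for some sequence $a_j\to0$. It is unique in the plane, and in smooth simply connected domains with $+$ or free boundary condition \cite{cgn1,chi}.

Camia, Garban and Newman \cite{cgn1} asked for the function spaces in which $(\Phi_a)$ is tight. Furlan and Mourrat proved tightness in $\Bl{\al}_{p,q}(U)$ for $\al<-\frac18$. For $\al>-\frac18$ and $U=\R^2$, they showed that the limit lies outside this space with positive probability. We give a necessary and sufficient condition.

\begin{thm}
\label{t.Ising}
Let $p,q\in[1,\infty]$ and let $w$ be a weight. The family $(\Phi_a)_{a\in(0,1]}$ is tight in $\Bw(U)$ if and only if
\begin{equation}
\label{e.W}
\big(w_n\,2^{n/8}\,L_p(n)^{1/16}\big)_n\in\ell^q_0 .
\end{equation}
More precisely, the following holds, where $\Phi$ is any limit point.

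\noindent (1) Under \eqref{e.W}, the family $(\Phi_a-\E\Phi_a)$ is also tight across the boundary of $U$, that is, in $\Bw(\R^2)$. So is $(\Phi_a)$ itself if $U$ is a bounded Lipschitz domain.

\noindent (2) If \eqref{e.W} fails, then almost surely $\Phi\notin\Bw(U')$ for every non-empty open set $U'\subset U$. Moreover, no sequence $(\Phi_{a_j})$ with $a_j\to0$ is tight in $\Bw(U)$.

\noindent (3) The $\Bl{-1/8}_{p,q}(U)$ seminorms of $\Phi$ are almost surely finite if $p<\infty$ and $q=\infty$. They are almost surely infinite in all other cases.
\end{thm}

For example, if $w_n=2^{-n/8}(n+1)^{-\theta}$, then tightness holds exactly when $\theta>\frac1q$ if $p<\infty$, and exactly when $\theta>\frac1q+\frac1{16}$ if $p=\infty$.

We can also identify the constant in front of the logarithm, and the shape of the field where it is largest. Let $\mathcal M(h)$ be the mean spin of the critical model on $\Z^2$ in a uniform field $h$. By \cite[Theorem~4]{cjn}, the limit
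\begin{equation}
\label{e.def.B}
\mathsf B := \lim_{h\downarrow0}h^{-1/15}\mathcal M(h)
\end{equation}
exists in $(0,\infty)$. Our constants are expressed in terms of $\mathsf B$, which we do not evaluate. Set
\[
\kappa := \big(32\,\mathsf B^{15}\big)^{\frac1{16}},\qquad T_{\lambda,x}f := \lambda^{\frac18}f(x+\lambda\,\cdot\,),\qquad Y_{\lambda,x} := \Big(\log\frac1\lambda\Big)^{-\frac1{16}}T_{\lambda,x}\Phi ,
\]
and write $\Cl{\al} := \Bl{\al}_{\infty,\infty}$.

\begin{thm}
\label{t.modulus}
Let $\Phi$ be a limit point, $Q\subset U$ a closed square, $\D$ an open disc centred at the origin, and $\al\in[-1,-\frac18)$. Let $\K$ be the closed ball of radius $\kappa$ in $L^{16}(\D)$. The following holds with probability one.

\noindent (1) For every $\eta\in C^\infty_c(\R^2)$,
\[
\lim_{\lambda\to0}\ \frac{\sup_{x\in Q}\la\Phi,\eta_{\lambda,x}\ra}{\lambda^{-1/8}(\log1/\lambda)^{1/16}}=\kappa\,\|\eta\|_{L^{16/15}} .
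\]

\noindent (2) As $\lambda\to0$, the set $\{Y_{\lambda,x}:x\in Q\}$ converges to $\K$ for the Hausdorff distance in $\Cl{\al}(\D)$.

\noindent (3) For every $u\in\K$, the set of $x\in Q$ such that $Y_{\lambda,x}\to u$ along some sequence $\lambda\to0$ has Hausdorff dimension $2\big(1-\kappa^{-16}\|u\|_{L^{16}}^{16}\big)$.

\smallskip
If $\Phi$ is replaced by $\Phi_a$, and $\lambda=\lambda(a)\to0$ as $a\to0$, then the convergence in (2) holds in probability if and only if $\lambda/(a\sqrt{\log1/\lambda})\to\infty$.
\end{thm}

The space $L^{16}$ thus plays the role of a Cameron--Martin space. The reason is the following large deviation principle, which holds in every space allowed by Theorem~\ref{t.Ising}.

\begin{thm}
\label{t.ldp}
Assume \eqref{e.W} and let $\Phi$ be a limit point. As $\eps\to0$, the field $\eps\Phi$ satisfies a large deviation principle in $\Bw(U)$ with speed $\eps^{-16}$ and good rate function
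\begin{equation}
\label{e.def.I}
I(u) := \frac1{16\,\mathsf B^{15}}\int_U|u|^{16}\quad\text{if }u\in L^{16}(U),\qquad I(u):=+\infty\quad\text{otherwise}.
\end{equation}
The same is true of $\eps\Phi_a$ when $\eps\to0$ and $a^{1/8}/\eps\to0$.
\end{thm}

The closest earlier result to Theorem~\ref{t.ldp} is in \cite{cgn2}, where the total magnetization of a smooth region is shown to have tails $\exp(-(c+o(1))x^{16})$; see \cite{cep} for the power-law correction. We borrow from \cite{cgn2} the idea of comparing exponential moments with the free energy block by block. Concentration bounds for the field, and the effect of a rough boundary on its convergence, are also considered in \cite{cgs}. The bounds of \cite{cgn2} rely on the FKG and GHS inequalities, which are adapted to test functions of one sign. We need sharp constants for test functions that change sign, uniformly over boundary conditions. We obtain them from the correlation inequality of Ding, Song and Sun \cite{dss}, combined with the chessboard estimate. The passage from large deviations to Theorem~\ref{t.modulus} follows the pattern known for Brownian motion \cite{mue,ot,dm}.

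\smallskip

Section~\ref{s.crit} defines the function spaces and proves the criterion. Section~\ref{s.ising} recalls what we need about the Ising model, and proves Theorems~\ref{t.Ising}, \ref{t.modulus} and~\ref{t.ldp}. Appendix~\ref{a.fa} contains the proofs of two functional-analytic facts.

\section{Tightness criterion}
\label{s.crit}

Fix an integer $r\ge3$, as large as we wish, and let $\Lambda_n := 2^{-n}\Z^d$. Let $\phi$, $(\psii)_{1\le i<2^d}$ be the wavelets of class $C^r$ constructed in \cite{dau}, supported in a ball $B(0,R)$. For each $k$, the functions $2^{-dk/2}\phi_{2^{-k},x}$ ($x\in\Lambda_k$) and $2^{-dn/2}\psii_{2^{-n},x}$ ($n\ge k$, $x\in\Lambda_n$, $i<2^d$) form an orthonormal basis of $L^2(\R^d)$. Each $\psii$ is orthogonal to the polynomials of degree less than $r$. By a distribution on $U$, we mean a continuous linear form on $C^{r-1}_c(U)$. Constants $c,C\in(0,\infty)$ may change from line to line.

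A pair $(K,k)$ is \emph{adapted} if $K\subset U$ is a non-empty finite union of closed dyadic cubes, $k\in\N$, and $2^{-k}R<\dist(K,U^c)$. There are countably many such pairs. For a distribution $f$ and $n\ge k$, we set
\begin{gather*}
v_{k,x}f := \la f,\phi_{2^{-k},x}\ra,\qquad c^{(i)}_{n,x}f := \la f,\psii_{2^{-n},x}\ra,\\
D_{n,K,p}f := 2^{-dn/p}\,\big\|(c^{(i)}_{n,x}f)_{i<2^d,\,x\in\Lambda_n\cap K}\big\|_{\ell^p}.
\end{gather*}

\begin{defi}[weighted local Besov spaces]
\label{d.besov}
A \emph{weight} is a sequence $(w_n)_{n\in\N}$ such that $\inf_n 2^{n(r-2)}w_n>0$. The space $\Bw(U)$ consists of the distributions $f$ on $U$ such that $(w_nD_{n,K,p}f)_{n\ge k}\in\ell^q_0$ for every adapted pair $(K,k)$. Its topology is given by the seminorms
\[
\|f\|_{K,k} := \max_{x\in\Lambda_k\cap K}|v_{k,x}f|+\big\|(w_nD_{n,K,p}f)_{n\ge k}\big\|_{\ell^q}.
\]
We denote by $\mathscr T(U)$ the countable set of test functions appearing in these seminorms.
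\end{defi}

For $w_n=2^{\al n}$ with $2-r\le\al<r$, this is the space $\Bl{\al}_{p,q}(U)$ of \cite{fm}, by \cite[Proposition~2.22]{fm}. The next lemma is proved in the appendix.

\begin{lem}
\label{l.compact}
The linear span of $\mathscr T(U)$ is dense in $C^{r-1}_c(U)$, and $\Bw(U)$ is a separable Fr\'echet space. A subset $\mathscr E$ of this space is relatively compact if, for every adapted pair $(K,k)$,
\[
\sup_{f\in\mathscr E}\|f\|_{K,k}<\infty\quad\text{and}\quad\lim_{N\to\infty}\ \sup_{f\in\mathscr E}\big\|(w_nD_{n,K,p}f)_{n\ge N}\big\|_{\ell^q}=0 .
\]
\end{lem}

\begin{thm}[Tightness criterion]
\label{t.tight}
Let $(f_m)$ be a family of random distributions on $U$ such that $(v_{k,x}f_m)_m$ is tight for every adapted pair $(K,k)$ and $x\in\Lambda_k\cap K$. Statements (1) and (2) of Theorem~\ref{t.easy} hold with $U$ in place of $\R^d$. Their assumptions are now required for each adapted pair $(K,k)$, for $n\ge k$ and $x,y\in\Lambda_n\cap K$, with a constant $C$ that may depend on $(K,k)$.

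Moreover, under \eqref{e.hyp2}, the quantity
\[
N_{K,k}(f) := \sup_{n\ge k}\ 2^{n\be}L_p(n)^{-1/\gamma}D_{n,K,p}f
\]
satisfies, for some $C'$ depending only on $d,p,\gamma,\delta,K,k$ and $C$,
\begin{equation}
\label{e.endpoint}
\sup_m\P\big[N_{K,k}(f_m)>t\big]\le C'\exp(-t^\gamma/C')\qquad(t\ge0).
\end{equation}
\end{thm}

Theorem~\ref{t.easy} follows, since on $\R^d$ each $v_{k,x}$ is a finite linear combination of the $v_{0,y}$ and of the $c^{(i)}_{n,y}$ with $n<k$.

\begin{proof}
By Lemma~\ref{l.compact} and a union bound, tightness follows if, for every adapted pair, the variables $\|f_m\|_{K,k}$ are tight and $\|(w_nD_{n,K,p}f_m)_{n\ge N}\|_{\ell^q}\to0$ in probability as $N\to\infty$, uniformly over $m$.

\smallskip

\emph{Step 1.} We prove the first claim of (1). Let $(u_n)$ be the sequence in \eqref{e.cond1}, and $t := \min(s,q)$. The set $\Lambda_n\cap K$ has at most $C2^{dn}$ points. Hence $\E(D_{n,K,s}f_m)^s\le C2^{-n\be s}$ and $D_{n,K,p}\le C2^{nd(1/s-1/p)_+}D_{n,K,s}$. This gives
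\[
\E\big\|(w_nD_{n,K,p}f_m)_{n\ge N}\big\|_{\ell^q}^t\le\sum_{n\ge N}\E(w_nD_{n,K,p}f_m)^t\le C\sum_{n\ge N}u_n^t,
\]
which is enough.

\smallskip

\emph{Step 2.} Assume that \eqref{e.cond1} fails. Take an adapted pair $(K,k)$ where $K$ is a dyadic cube of side at least $2^{-k}$, and let
\begin{equation}
\label{e.example}
f := \sum_{n\ge k}2^{-n\be}\zeta_n\sum_{x\in\Lambda_n\cap K}A_{n,x}\,\psi^{(1)}(2^n(\,\cdot-x)),
\end{equation}
with the following choices. If $p\le s$, then $A_{n,x}=1$. If $p>s$, then $A_{n,x}=2^{dn/s}$ at one uniformly chosen point of $\Lambda_n\cap K$, and $A_{n,x}=0$ at the others. If $q\le s$, then $\zeta_n=1$. If $q>s$, the $\zeta_n$ are independent of each other and of $A$, and $\zeta_n$ equals $\max(1,u_n^{-1})$ with probability $\min(1,u_n^s)$, and $0$ otherwise.

In all cases $\E(\zeta_nA_{n,x})^s\le C$. Since $\be>1-r$, the series converges almost surely to a distribution, by \eqref{e.taylor} with $j=r-1$. Moreover, $w_nD_{n,K,p}f\ge cu_n\zeta_n$. If $q\le s$, this sequence is not in $\ell^q$. If $q>s$, then $u_n\zeta_n\ge1$ infinitely often by the Borel--Cantelli lemma. Thus $f\notin\Bw(U)$ almost surely.

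\smallskip

\emph{Step 3.} We prove \eqref{e.endpoint}, which implies (2) by the first paragraph of the proof. As Ciesielski did for Brownian motion \cite{cie}, we go through a bound of Orlicz type. We may assume $\delta<1$. With $C$ as in \eqref{e.hyp2}, let
\[
\Psi(t) := \exp\big(\tfrac12|t/C|^\gamma\big),\qquad S_n := 2^{-dn}\sum_{i}\sum_{x\in\Lambda_n\cap K}\Psi(\xi_{n,x}).
\]
We have $\E\Psi(\xi_{n,x})^2\le2$, and $|\Psi'|$ is bounded by a multiple of $\Psi^2$. The function $\Psi_n := \min(\Psi,2^{\delta n/8})$ is therefore Lipschitz with constant $C2^{\delta n/4}$, and $\E(\Psi-\Psi_n)(\xi_{n,x})\le2\cdot2^{-\delta n/8}$. For each $i$, the covariance bound gives
\[
\Var\Big[2^{-dn}\sum_x\Psi_n(\xi_{n,x})\Big]\le C2^{\delta n/2}\,2^{-2dn}\sum_{x,y}(1+2^n|x-y|)^{-\delta}\le C2^{-\delta n/2}.
\]
Hence $\E|S_n-\E S_n|\le C2^{-\delta n/8}$, while $\E S_n\le C$. Summing over $n$, we find that $S := \max(e,\sup_nS_n)$ satisfies $\E S\le C$.

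Since $\Psi(\xi_{n,x})\le2^{dn}S$, we have $|\xi_{n,x}|^\gamma\le C(n+1)\log S$. If $p<\infty$, define $t_0>0$ by $\Psi(t_0)=S^2$. From $|t|^p\le C\Psi(t)^{1/2}$, we get $|t|^p\le t_0^p+C\Psi(t)/S$ for every $t$. Therefore
\[
2^{-dn}\sum_{i,x}|\xi_{n,x}|^p\le Ct_0^p+C\le C(\log S)^{p/\gamma}.
\]
For every $p\in[1,\infty]$, we have shown that $N_{K,k}(f_m)\le C(\log S)^{1/\gamma}$. Markov's inequality yields \eqref{e.endpoint}.
\end{proof}

\begin{rem}
Moment bounds alone do not control the endpoint norm. In \eqref{e.example}, take $A_{n,x}=1$ and independent $\zeta_n$, equal to $(n+1)^{1/s}$ with probability $1/(n+1)$ and to $0$ otherwise. Then $\E|\xi_{n,x}|^s\le1$, but $\sup_n2^{n\be}D_{n,K,s}f=\infty$ almost surely. In particular, the bound in $\mathcal B^\be_{s,\infty}$ stated in \cite[Remark~2.31]{fm} does not follow from the assumptions made there. By Step~1, the tightness theorem of \cite{fm} is not affected.
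\end{rem}

\section{Application to the critical Ising model}
\label{s.ising}

We first recall the results that we use, and derive from them estimates that are uniform over boundary conditions. We then prove in turn tightness, the large deviation principle, the modulus of regularity, and the absence of tightness.

\subsection{The Ising model in an external field}
\label{s.model}

For a finite set $V\subset\Z^2$ and $g:V\to[-\infty,\infty]$, let $\la\cdot\ra_{V,g}$ be the probability measure on $\{\pm1\}^V$ proportional to
\[
\exp\Big(\be_c\sum_{\{y,z\}\subset V,\ y\sim z}\sigma_y\sigma_z+\sum_{y\in V}g_y\sigma_y\Big),\qquad\be_c=\tfrac12\log(1+\sqrt2).
\]
An infinite value of $g_y$ freezes the spin at $y$. A configuration $\tau$ outside $V$ induces the field $g^\tau_y := \be_c\sum_{z\sim y,\,z\notin V}\tau_z$, and we write $\la\cdot\ra^\tau_V := \la\cdot\ra_{V,g^\tau}$. The unique Gibbs measure on $\Z^2$ is denoted by $\la\cdot\ra_{\Z^2}$. For a finitely supported real function $h$, we set $X_h := \sum_yh_y\sigma_y$.

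If $U$ is bounded, the spins in \eqref{e.def.Phi} have law $\la\cdot\ra_{V,g}$, where $V$ is $U_a$ rescaled by $a^{-1}$, and $g$ is any field that vanishes at the sites whose four neighbours are in $V$. This covers free, $+$, $-$ and all mixed boundary conditions. If $U$ is unbounded, we take any weak limit of such measures on $U\cap B(0,L)$, as $L\to\infty$. Our basic estimates involve finitely many spins, so they pass to this limit.

We use freely the FKG and Griffiths inequalities and the Markov property, for which we refer to \cite{fv}. We also need the following four results.

\smallskip

\emph{Critical decay} (see \cite{dhn}). For finite $V$, $y\in V$ and $z\in\Z^2$,
\begin{equation}
\label{e.decay}
\la\sigma_y\ra^+_V\le C\dist(y,\Z^2\setminus V)^{-\frac18},\qquad\la\sigma_y\sigma_z\ra_{\Z^2}\le C(1+|y-z|)^{-\frac14}.
\end{equation}

\emph{The Ding--Song--Sun inequality} \cite[Theorem~1.1 and Corollary~1.3]{dss}. For all $g:V\to[-\infty,\infty]$, $h:V\to[0,\infty)$ and $y,z\in V$,
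\begin{equation}
\label{e.dss}
\la\sigma_y\ra_{V,g+h}-\la\sigma_y\ra_{V,g-h}\le2\la\sigma_y\ra_{V,h},\qquad\Cov_{V,g}(\sigma_y,\sigma_z)\le\la\sigma_y\sigma_z\ra_{V,0}.
\end{equation}

\emph{Free energy and chessboard estimate.} For $h\in\R$, let $F(h)$ be the limit of $|V|^{-1}\log\la\exp(h\sum_{y\in V}\sigma_y)\ra^\tau_V$ along growing squares $V$. It does not depend on the boundary condition, which may also be periodic. We have $F(h)=\int_0^{|h|}\mathcal M\le|h|$, so \eqref{e.def.B} gives
\begin{equation}
\label{e.F}
F(h)\le C|h|^{\frac{16}{15}}\quad(h\in\R),\qquad F(h)\sim b|h|^{\frac{16}{15}}\quad(h\to0),\qquad b := \tfrac{15}{16}\mathsf B .
\end{equation}
On a torus $\mathbb T$ of even side, the chessboard estimate (\cite{fils}, \cite[Chapter~10]{fv}) for reflections through edges reads $\la\prod_yf_y(\sigma_y)\ra_{\mathbb T}\le\prod_y\la\prod_zf_y(\sigma_z)\ra_{\mathbb T}^{1/|\mathbb T|}$, for positive functions $f_y$. Letting the torus grow, we get, for finitely supported $h$,
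\begin{equation}
\label{e.chess}
\log\la e^{X_h}\ra_{\Z^2}\le\sum_yF(h_y).
\end{equation}

\emph{Scaling limit in the plane} \cite{cgn1,chi}. For $U=\R^2$, the field $\Phi_a$ converges in law as $a\to0$. The limit $\Phi^{\R^2}$ is invariant in law under every $T_{\lambda,x}$.

\subsection{Estimates that are uniform over boundary conditions}

The first lemma holds in an arbitrary external field. The argument for its second part is that of Newman \cite{new}.

\begin{lem}
\label{l.field}
There exists $C$ such that for all finite $V$, all $g:V\to[-\infty,\infty]$, all $h,h':V\to\R$ and all $1$-Lipschitz functions $G,G'$,
\begin{gather}
\label{e.centred}
\log\big\la\exp\big(X_h-\la X_h\ra_{V,g}\big)\big\ra_{V,g}\le C\sum_y|h_y|^{\frac{16}{15}},\\
\label{e.cov}
\Cov_{V,g}\big(G(X_h),G'(X_{h'})\big)\le C\sum_{y,z}|h_y||h'_z|(1+|y-z|)^{-\frac14}.
\end{gather}
\end{lem}

\begin{proof}
The left side of \eqref{e.centred} equals
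\[
\int_0^1\sum_yh_y\big(\la\sigma_y\ra_{V,g+th}-\la\sigma_y\ra_{V,g}\big)\,\d t .
\]
Both $g$ and $g+th$ lie between $g'-t|h|/2$ and $g'+t|h|/2$, where $g' := g+th/2$. By monotonicity in the field and \eqref{e.dss}, the bracket is at most $2\la\sigma_y\ra_{V,t|h|/2}$ in absolute value. The integral is thus at most
\[
2\int_0^1\sum_y|h_y|\la\sigma_y\ra_{V,t|h|/2}\,\d t=4\log\la e^{X_{|h|/2}}\ra_{V,0}\le4\log\la e^{X_{|h|/2}}\ra_{\Z^2},
\]
by Griffiths' inequality. Now \eqref{e.centred} follows from \eqref{e.chess} and \eqref{e.F}.

The functions $X_{|h|}\pm G(X_h)$ and $X_{|h'|}\mp G'(X_{h'})$ are increasing. For each choice of sign, their covariance is non-negative by FKG. Adding the two inequalities, we bound the left side of \eqref{e.cov} by $\Cov_{V,g}(X_{|h|},X_{|h'|})$. We conclude with \eqref{e.dss}, Griffiths' inequality and \eqref{e.decay}.
\end{proof}

The second lemma says that a change of boundary condition has a cost which is only linear in $h$. At large scales, this is negligible compared with the free energy.

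\begin{lem}
\label{l.bc}
There exists $C$ such that for all finite $V$, configurations $\tau,\tau'$, functions $h:V\to\R$ and $1$-Lipschitz $G$,
\begin{multline}
\label{e.bc}
\big|\log\la e^{X_h}\ra^\tau_V-\log\la e^{X_h}\ra^{\tau'}_V\big|+\big|\la G(X_h)\ra^\tau_V-\la G(X_h)\ra^{\tau'}_V\big|\\
\le C\sum_y|h_y|\dist(y,\Z^2\setminus V)^{-\frac18}.
\end{multline}
If $V$ is a block of $\ell\times\ell$ sites and $h$ is constant on $V$, then
\begin{equation}
\label{e.block}
\log\la e^{X_h}\ra^\tau_V\ge\ell^2F(h)-C|h|\,\ell^{\frac{15}8}.
\end{equation}
\end{lem}

\begin{proof}
We have $\log\la e^{X_h}\ra^\tau_V=\int_0^1\sum_yh_y\la\sigma_y\ra_{V,th+g^\tau}\,\d t$. Since $|g^\tau|,|g^{\tau'}|\le g^+$, monotonicity and \eqref{e.dss} give
\[
\big|\la\sigma_y\ra_{V,th+g^\tau}-\la\sigma_y\ra_{V,th+g^{\tau'}}\big|\le\la\sigma_y\ra_{V,th+g^+}-\la\sigma_y\ra_{V,th-g^+}\le2\la\sigma_y\ra^+_V .
\]
Since $X_{|h|}\pm G(X_h)$ are increasing, we also have
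\[
\big|\la G(X_h)\ra^+_V-\la G(X_h)\ra^\tau_V\big|\le\la X_{|h|}\ra^+_V-\la X_{|h|}\ra^\tau_V\le2\la X_{|h|}\ra^+_V .
\]
Together with \eqref{e.decay}, this proves \eqref{e.bc}.

For \eqref{e.block}, tile a large square by $k^2$ translates of $V$. We integrate out the tiles one at a time, conditionally on all other spins. The exponential moment of the large square is then at most $(\max_\tau\la e^{X_h}\ra^\tau_V)^{k^2}$. Letting $k\to\infty$, we get $\ell^2F(h)\le\max_\tau\log\la e^{X_h}\ra^\tau_V$. It remains to apply \eqref{e.bc}, whose right side is at most $C|h|\ell^{15/8}$.
\end{proof}

\subsection{Tightness of the magnetization field}
\label{s.tight}

Let $f$ be bounded with compact support. Then $\la\Phi_a,f\ra=X_h$, where
\begin{equation}
\label{e.h}
h_y=a^{-\frac18}\int_{S_a(y)}f,\qquad\text{and}\qquad\sum_y|h_y|^{\frac{16}{15}}\le J(f) := \int|f|^{\frac{16}{15}}
\end{equation}
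by Jensen's inequality.

\begin{proof}[Proof of Theorem~\ref{t.Ising}: sufficiency of \eqref{e.W}, and part (1)]
By \eqref{e.centred}, \eqref{e.h} and the exponential Chebyshev inequality,
\begin{equation}
\label{e.tail}
\P\big[|\la\Phi_a-\E\Phi_a,f\ra|>t\|f\|_{L^{16/15}}\big]\le2e^{-ct^{16}}\qquad(t\ge0).
\end{equation}
By \eqref{e.cov}, for $1$-Lipschitz $G$ and $G'$,
\begin{equation}
\label{e.cov2}
\Cov\big(G(\la\Phi_a,f\ra),G'(\la\Phi_a,f'\ra)\big)\le C\iint|f(z)||f'(z')|\,|z-z'|^{-\frac14}\,\d z\,\d z'.
\end{equation}
The constants are universal. Take $f=2^{-n/8}\psii_{2^{-n},x}$ and $f'=2^{-n/8}\psii_{2^{-n},y}$. Then $\|f\|_{L^{16/15}}=\|\psii\|_{L^{16/15}}$, and the right side of \eqref{e.cov2} is at most $C(1+2^n|x-y|)^{-1/4}$. Hence $\Phi_a-\E\Phi_a$ satisfies \eqref{e.hyp2} on all of $\R^2$, with
\[
\be=-\tfrac18,\qquad\gamma=16,\qquad\delta=\tfrac14 .
\]
The coefficients $v_{k,x}$ are also controlled by \eqref{e.tail}. Under \eqref{e.W}, Theorem~\ref{t.tight} shows that the centred family is tight in $\Bw(\R^2)$.

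We turn to the mean. By the Markov property, monotonicity and \eqref{e.decay}, we have $|\E\sigma_y|\le C(1+\dist(y,\partial U)/a)^{-1/8}$ for $y\in U_a$. Therefore
\begin{equation}
\label{e.mean}
|\E\Phi_a(z)|\le C\dist(z,\partial U)^{-\frac18}\qquad\text{for a.e. }z\in\R^2 .
\end{equation}
If $(K,k)$ is adapted in $U$, it follows that $|v_{k,x}\E\Phi_a|\le C$ and $|c^{(i)}_{n,x}\E\Phi_a|\le C2^{n/8}$, uniformly over $a$, $n\ge k$ and $x\in K$. If $U$ is a bounded Lipschitz domain, then $\int_{B(x,\lambda)}\dist(z,\partial U)^{-1/8}\,\d z\le C\lambda^{15/8}$ for all $x\in\R^2$ and $\lambda\le R$, so the same bounds hold for every pair adapted in $\R^2$. In both cases, the mean shifts each $\xi_{n,x}$ by a bounded amount. Thus $\Phi_a$ itself satisfies \eqref{e.hyp2}, and Theorem~\ref{t.tight} applies.
\end{proof}

From now on $\be=-\frac18$ and $\gamma=16$. Let $N^*_{K,k}(f) := N_{K,k}(f)+\max_{x\in\Lambda_k\cap K}|v_{k,x}f|$. The proof above and \eqref{e.endpoint} show that for every $p$ and every adapted pair,
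\begin{equation}
\label{e.normtail}
\P\big[N^*_{K,k}(\Phi_a)>t\big]\le C\exp(-t^{16}/C)\qquad(t\ge0).
\end{equation}
The constant is uniform over $a$, over boundary conditions and over translations of the lattice. Since $N^*_{K,k}$ is lower semicontinuous, \eqref{e.normtail} also holds for limit points.

\subsection{Large deviations}

We need a version of Theorem~\ref{t.ldp} that is stable under conditioning and rescaling. Consider fields $a^{-1/8}\sum_y\sigma_y\mathbf 1_{S_a(y)}$, where $y$ ranges over a translate of $a\Z^2$, with $\sigma_y\in\{-1,0,1\}$ everywhere and $\sigma_y=\pm1$ in $U$. We denote by $\mathscr G_a(U)$ the set of laws of such fields that have the Markov property in $U$: if a finite set of sites $V$ lies in $U$ together with its neighbours, then the conditional law of the spins in $V$ given the others is $\la\cdot\ra^\sigma_V$. The law of $\Phi_a$ belongs to $\mathscr G_a(U)$.

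\begin{prop}
\label{p.ldp}
Assume \eqref{e.W}. Let $\eps_j\to0$ and $a_j^{1/8}/\eps_j\to0$, and let $\Phi^j$ have its law in $\mathscr G_{a_j}(U)$. Then $\eps_j\Phi^j$ satisfies a large deviation principle in $\Bw(U)$ with speed $\eps_j^{-16}$ and good rate function \eqref{e.def.I}.
\end{prop}

\begin{proof}
Set $t_j := \eps_j^{-15}$, so that $t_j^{16/15}=\eps_j^{-16}$ and $t_ja_j^{15/8}\to0$. Let
\[
H_j(f) := t_j^{-\frac{16}{15}}\log\E\exp\big(t_j\la\Phi^j,f\ra\big).
\]
This is a convex function of $f$. The first two steps show that
\begin{equation}
\label{e.laplace}
\lim_{j\to\infty}H_j(f)=bJ(f)\qquad\text{for every }f\in C_c(U).
\end{equation}

\emph{Step 1: upper bound.} Fix a compact set $K\subset U$ and $M<\infty$. Let $f$ be supported in $K$ with $|f|\le M$, and let $h$ be as in \eqref{e.h}. Let $V$ be the set of sites in a fixed compact neighbourhood of $K$ in $U$. For large $j$, the law of the spins in $V$ is a mixture of the measures $\la\cdot\ra^\tau_V$, and the same is true under $\la\cdot\ra_{\Z^2}$. The support of $h$ is at lattice distance at least $c/a_j$ from the complement of $V$, and $\sum_y|h_y|\le a_j^{-1/8}\|f\|_{L^1}$. By \eqref{e.bc} and \eqref{e.chess},
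\[
t_j^{\frac{16}{15}}H_j(f)\le\sum_yF(t_jh_y)+Ct_j\|f\|_{L^1}.
\]
Since $|t_jh_y|\le Mt_ja_j^{15/8}\to0$, we deduce from \eqref{e.F} and \eqref{e.h} that
\begin{equation}
\label{e.upper}
H_j(f)\le bJ(f)+o(1),
\end{equation}
uniformly over such $f$.

\smallskip

\emph{Step 2: lower bound.} Let $f\in C_c(U)$ and fix a small $\rho>0$. Divide the lattice into blocks of $\ell\times\ell$ sites, with $\ell := \lfloor\rho/a_j\rfloor$. Let $f_j$ be obtained by averaging $f$ over each of the corresponding squares of side $a_j\ell$. The function $h$ associated with $f_j$ is constant on each block. We integrate out the blocks one at a time, using \eqref{e.block} and then \eqref{e.F}. For $\theta\in(0,1)$, this gives
\[
H_j(\theta f_j)\ge(b-o(1))J(\theta f_j)-Ct_j^{-\frac1{15}}(a_j\ell)^{-\frac18}\|f\|_{L^1}=bJ(\theta f_j)-o(1).
\]
By convexity and \eqref{e.upper},
\begin{align*}
\theta H_j(f)&\ge H_j(\theta f_j)-(1-\theta)H_j\Big(\tfrac\theta{1-\theta}(f_j-f)\Big)\\
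&\ge bJ(\theta f_j)-(1-\theta)\,bJ\Big(\tfrac\theta{1-\theta}(f_j-f)\Big)-o(1).
\end{align*}
As $\rho\to0$, we have $\limsup_j\|f_j-f\|_{L^{16/15}}\to0$. Letting $j\to\infty$, then $\rho\to0$, then $\theta\to1$, we obtain \eqref{e.laplace}.

\smallskip

\emph{Step 3: exponential tightness.} Given an adapted pair $(K,k)$, choose an open set $U'$, relatively compact in $U$, in which the pair is still adapted. For large $j$, conditionally on the spins outside $U'$, we have the Ising model on $U'$ with some boundary condition. So \eqref{e.normtail} holds for $\Phi^j$, uniformly over large $j$. It also holds for the finitely many other $j$ after increasing $C$, since each $\Phi^j$ is bounded.

Enumerate the adapted pairs by $l\ge1$, and let $A>0$. We can choose $M_l$ such that
\[
\P\big[N^*_l(\eps_j\Phi^j)>M_l\big]\le2^{-l}\exp(-A\eps_j^{-16})\qquad\text{for all }j .
\]
The set $\{f:N^*_l(f)\le M_l\text{ for all }l\}$ is relatively compact in $\Bw(U)$, by \eqref{e.W} and Lemma~\ref{l.compact}. This proves exponential tightness.

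\smallskip

\emph{Step 4: conclusion.} For $\eta_1,\dots,\eta_m\in\mathscr T(U)$, the function $s\mapsto bJ(\sum_ls_l\eta_l)$ is finite and differentiable on $\R^m$. By \eqref{e.laplace} and the G\"artner--Ellis theorem, $(\la\eps_j\Phi^j,\eta_l\ra)_{l\le m}$ satisfies a large deviation principle whose rate is the Legendre transform of this function. By the Dawson--G\"artner theorem, the whole family of coefficients satisfies one in $\R^{\mathscr T(U)}$, with the supremum of these rates. The map from $\Bw(U)$ to $\R^{\mathscr T(U)}$ is continuous and injective. By Step~3 and the inverse contraction principle, the large deviation principle holds in $\Bw(U)$. (These three results are Theorems~2.3.6, 4.6.1 and~4.2.4 of \cite{dz}.) The good rate function is
\[
u\mapsto\sup\big\{\la u,f\ra-bJ(f)\ :\ f\in\operatorname{span}\mathscr T(U)\big\}.
\]
If this is finite, then $u$ is bounded for the $L^{16/15}$ norm on the span, which is dense by Lemma~\ref{l.compact}. Hence $u\in L^{16}(U)$. For such $u$, the supremum can be taken over all of $L^{16/15}(U)$ and computed pointwise. Since $\sup_{s\in\R}(us-b|s|^{16/15})=u^{16}/(16\,\mathsf B^{15})$, we find \eqref{e.def.I}.
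\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ldp}]
It remains to treat $\eps_j\Phi$, for a limit point $\Phi$ and any sequence $\eps_j\to0$. Let $f\in\operatorname{span}\mathscr T(U)$. By \eqref{e.tail} and \eqref{e.mean}, the exponential moments of $\la\Phi_a,f\ra$ converge to those of $\la\Phi,f\ra$ along the sequence defining $\Phi$. We can thus pick $a_j\le\eps_j^{9}$ such that $\log\E e^{t_j\la\Phi_{a_j},f\ra}$ and $\log\E e^{t_j\la\Phi,f\ra}$ differ by at most $1$. So \eqref{e.laplace} holds for this $f$ with $\Phi^j=\Phi$. Since \eqref{e.normtail} also holds for $\Phi$, Steps~3 and~4 apply.
\end{proof}

\subsection{The modulus of regularity}

We use the notation of Theorem~\ref{t.modulus}. Let $\D'$ be the disc concentric with $\D$ whose radius is larger by $2$. Set $\X := \Cl{\al}(\D)$ and $\X' := \Cl{\al}(\D')$, and fix a translation-invariant metric $\mathsf d$ for the topology of $\X'$. Let $\K_\theta\subset\X$ and $\K'_\theta\subset\X'$ be the compact sets $\{I\le\theta\}$, where the integral in \eqref{e.def.I} is over $\D$ and $\D'$ respectively. Note that $\K=\K_2$. We write $Z_{n,x} := Y_{2^{-n},x}$, seen as an element of $\X'$.

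\begin{lem}
\label{l.grid}
Let $\rho>0$.

\noindent (1) For every $\theta\ge0$, there exists $\theta'>\theta$ such that for large $n$ and all $x\in Q$,
\[
\P\big[\mathsf d(Z_{n,x},\K'_\theta)>\rho\big]\le2^{-\theta'n}.
\]

\noindent (2) Let $u\in\X'$ and $0<s<2-I(u)$. For large $n$, with probability at least $1-2^{-n}$, every point of $Q$ is within distance $2^{-ns/2}$ of some $x\in\Lambda_n\cap Q$ with $\mathsf d(Z_{n,x},u)\le\rho$.

Both statements also hold for $\Phi_a$ in place of $\Phi$, when $n$ is large and $a2^n\sqrt n$ is small.
\end{lem}

\begin{proof}
We start with $\Phi_a$. For large $n$, the law of $T_{2^{-n},x}\Phi_a$ is in $\mathscr G_{2^na}(\D')$. Set $\eps := (n\log2)^{-1/16}$. Then $\exp(-\theta\eps^{-16})=2^{-\theta n}$, and $(2^na)^{1/8}/\eps$ is small when $a2^n\sqrt n$ is. Since Proposition~\ref{p.ldp} applies to arbitrary sequences, its upper and lower bounds are uniform over $\mathscr G_{2^na}(\D')$ in this regime. The rate function is good, so its infimum over the closed set $\{\mathsf d(\cdot,\K'_\theta)\ge\rho\}$ exceeds $\theta$. This gives (1).

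For (2), choose $\theta$ with $I(u)<\theta<2-s$. Divide $Q$ into at most $C2^{ns}$ equal squares of diameter at most $2^{-ns/2}$. Each of them contains at least $c2^{n(2-s)}$ points $x\in\Lambda_n$ such that the discs $x+2^{1-n}\D'$ are disjoint. The variable $Z_{n,x}$ depends only on the spins in its own disc. Conditionally on the spins in the other discs, the law of $T_{2^{-n},x}\Phi_a$ is still in $\mathscr G_{2^na}(\D')$. So the conditional probability that $\mathsf d(Z_{n,x},u)<\rho$ is at least $2^{-\theta n}$. The probability that, in some square, all chosen points satisfy $\mathsf d(Z_{n,x},u)>\rho$ is therefore at most
\[
C2^{ns}\exp\big(-c2^{n(2-s-\theta)}\big)\le2^{-n}.
\]

By Subsection~\ref{s.tight}, the convergence in law to $\Phi$ holds in $\Cl{\al}(U)$. The two events whose probabilities we have bounded from above are open in this space. The bounds thus pass to $\Phi$.
\end{proof}

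\begin{proof}[Proof of Theorem~\ref{t.modulus}]
\emph{Step 1: reduction to the grid.} Let $2^{-n-1}<\lambda\le2^{-n}$ with $n$ large, and $y\in Q$. There is $x\in\Lambda_n\cap Q$ with $|y-x|\le2^{1-n}$. For any such $x$,
\begin{equation}
\label{e.transfer}
Y_{\lambda,y}=\nu\,T_{\mu,z}Z_{n,x},\qquad\mu := 2^n\lambda,\quad z := 2^n(y-x),\quad\nu := \Big(\frac{n\log2}{\log1/\lambda}\Big)^{\frac1{16}}.
\end{equation}
Here $\mu,\nu\in[\frac12,1]$, $|z|\le2$, and $\nu\to1$ as $\lambda\to0$. In this range, the linear maps $\nu T_{\mu,z}:\X'\to\X$ are equicontinuous (see the appendix). They send $\K'_\theta$ into $\K_\theta$, because $T_{\mu,z}$ is an isometry of $L^{16}(\R^2)$.

\smallskip

\emph{Step 2: proof of (1) and (2).} Let $\mathscr U$ be a countable subset of $\{u\in\X':I(u)<2\}$ that is dense in $\K'_2$ for the $L^{16}$ norm. We apply Lemma~\ref{l.grid}(1) with $\theta=2$ and a union bound over the $O(4^n)$ points of $\Lambda_n\cap Q$. We apply Lemma~\ref{l.grid}(2) to each $u\in\mathscr U$. By the Borel--Cantelli lemma and the compactness of $\K'_2$, almost surely,
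\begin{equation}
\label{e.gridlimit}
\{Z_{n,x}:x\in\Lambda_n\cap Q\}\xrightarrow[n\to\infty]{}\K'_2\quad\text{for the Hausdorff distance in }\X'.
\end{equation}
By Step~1, the distance from $Y_{\lambda,y}$ to $\K$ then tends to zero uniformly over $y\in Q$. Conversely, every $u\in\K$ can be written as $T_{\mu,0}u'$ with $u'\in\K'_2$. By \eqref{e.gridlimit}, some $Z_{n,x}$ is close to $u'$. By \eqref{e.transfer} with $y=x$, the field $Y_{\lambda,x}$ is close to $\nu u$, hence to $u$, uniformly over $u\in\K$. This proves (2). Part (1) follows by taking discs of integer radius, since $\sup_{u\in\K}\la u,\eta\ra=\kappa\|\eta\|_{L^{16/15}}$ when $\eta$ is supported in $\D$.

For $\Phi_a$, the same argument gives convergence in probability when $a2^n\sqrt n\to0$, that is, when $\lambda/(a\sqrt{\log1/\lambda})\to\infty$. On the other hand, $|Y_{\lambda,x}|$ is bounded pointwise by the eighth root of this ratio. If the ratio stays bounded along a subsequence, then no unbounded function of $\K$ can be approximated, and the convergence fails.

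\smallskip

\emph{Step 3: upper bound in (3).} Denote the set in (3) by $E(u)$. We must show that its dimension is $2-I(u)$. Let $\theta\in(0,2)$ and $\rho>0$ be rational, and let $E_n$ be the set of $x\in\Lambda_n\cap Q$ with $\mathsf d(Z_{n,x},\K'_\theta)>\rho$. By Lemma~\ref{l.grid}(1), the sum $\sum_n|E_n|2^{-(2-\theta)n}$, taken over large $n$, has finite expectation. Almost surely, the set of points that are within $2^{1-n}$ of $E_n$ for infinitely many $n$ therefore has dimension at most $2-\theta$. If $I(u)>\theta$, then by Step~1 each point of $E(u)$ belongs to this set for some $\rho$. Hence $\dim E(u)\le2-I(u)$, for all $u$ simultaneously.

\smallskip

\emph{Step 4: lower bound in (3).} We use the following case of the mass transference principle \cite[Theorem~3]{bv}. Let $x_l\in Q$, $r_l\to0$ and $s'\in(0,2)$. If every point of $Q$ lies in infinitely many of the balls $B(x_l,r_l^{s'/2})$, then the set of points of $Q$ lying in infinitely many of the balls $B(x_l,r_l)$ has dimension at least $s'$.

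Almost surely, for every element of $\mathscr U$ and all admissible rational $s$ and $\rho$, the event of Lemma~\ref{l.grid}(2) holds for all large $n$. We work on this event. Let $u\in\K$ with $I(u)<2$, extended by zero to $\D'$, and let $s\in(0,2-I(u))$ be rational. Approximating $u$ in $L^{16}$ by elements of $\mathscr U$, we find $\rho_n\to0$ such that, for large $n$, every point of $Q$ is within $2^{-ns/2}$ of
\[
P_n := \{x\in\Lambda_n\cap Q:\mathsf d(Z_{n,x},u)\le\rho_n\}.
\]
The mass transference principle applies to the balls $B(x,2^{-n}/n)$, $x\in P_n$, for every $s'<s$. So the set of $y\in Q$ lying in infinitely many of these balls has dimension at least $s$. For such $y$, along a subsequence, $Y_{2^{-n},y}=T_{1,z}Z_{n,x}$ with $|z|\le1/n$ and $Z_{n,x}\to u$. By Step~1 and the continuity of translations in $L^{16}$, we get $y\in E(u)$. We conclude by letting $s$ increase to $2-I(u)$.
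\end{proof}

\subsection{Absence of tightness in all other spaces}

The remaining parts of Theorem~\ref{t.Ising} follow from exact asymptotics for the wavelet coefficients.

\begin{prop}
\label{p.exact}
Let $\Phi$ be a limit point, $Q\subset U$ a closed dyadic square and $p\in[1,\infty]$. Almost surely,
\[
\lim_{n\to\infty}\frac{D_{n,Q,p}\Phi}{2^{n/8}L_p(n)^{1/16}}=
\begin{cases}
\big(|Q|\sum_i\E|\la\Phi^{\R^2},\psii\ra|^p\big)^{1/p}&\text{if }p<\infty,\\[2pt]
\kappa\,(\log2)^{1/16}\max_i\|\psii\|_{L^{16/15}}&\text{if }p=\infty,
\end{cases}
\]
and this limit is positive and finite.
\end{prop}

\begin{proof}
The case $p=\infty$ follows from \eqref{e.gridlimit}, with a disc containing $B(0,R)$.

Let $p<\infty$. Fix $i$, and write $\xi_{n,x}=\la T_{2^{-n},x}\Phi,\psii\ra$ and $G(t) := \min(|t|^p,M)$. The bound \eqref{e.cov2} for this bounded Lipschitz function passes to $\Phi$. It shows that the variance of
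\[
A_n := 4^{-n}\sum_{x\in\Lambda_n\cap Q}G(\xi_{n,x})
\]
is at most $C2^{-n/4}$. Hence $A_n-\E A_n\to0$ almost surely.

To find the mean, apply \eqref{e.bc} with $V$ the set of sites in a fixed compact neighbourhood of $Q$ in $U$, and with the test function $f=2^{-n/8}\psii_{2^{-n},x}$. As in Step~1 of the proof of Proposition~\ref{p.ldp}, the expectations of $G(\la\Phi_a,f\ra)$ in $U$ and in the plane differ by at most $C\|f\|_{L^1}\le C2^{-n/8}$, for large $n$ and small $a$. Letting $a\to0$ and using the invariance of $\Phi^{\R^2}$, we get
\[
\E A_n\xrightarrow[n\to\infty]{}|Q|\,\E\,G\big(\la\Phi^{\R^2},\psii\ra\big).
\]
We can let $M\to\infty$, because $|t|^p-G(t)\le|t|^{2p}/M$, and $4^{-n}\sum_x|\xi_{n,x}|^{2p}$ is almost surely bounded in $n$ by \eqref{e.normtail} with exponent $2p$.

The limit is finite by \eqref{e.tail}. It is positive because $\la\Phi^{\R^2},\psii\ra$ is not almost surely zero, by the lower bound of Theorem~\ref{t.ldp} for the open set $\{u:\la u,\psii\ra>1\}$.
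\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Ising}: parts (2) and (3)]
If \eqref{e.W} fails, then by Proposition~\ref{p.exact}, almost surely, $(w_nD_{n,Q,p}\Phi)_n\notin\ell^q_0$ for every closed dyadic square $Q\subset U$. Every non-empty open set $U'\subset U$ contains such a square, so $\Phi\notin\Bw(U')$.

Suppose in addition that $(\Phi_{a_j})$ is tight in $\Bw(U)$, with $a_j\to0$. A subsequence converges in law both in this space and in $\Cl{-1}(U)$. The coefficients of the two limits have the same joint law. We thus obtain a limit point that lies almost surely in $\Bw(U)$, a contradiction. This proves (2), and the necessity of \eqref{e.W}.

Finally, take $w_n=2^{-n/8}$. By Proposition~\ref{p.exact}, the seminorms of $\Phi$ are finite exactly when $(L_p(n)^{1/16})_n\in\ell^q$, that is, when $p<\infty$ and $q=\infty$. This proves (3).
\end{proof}

\appendix
\section{}
\label{a.fa}

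We prove here Lemma~\ref{l.compact} and the equicontinuity used after \eqref{e.transfer}.

\begin{proof}[Proof of Lemma~\ref{l.compact}]
Let $j\in\{r-1,r\}$ and $\eta\in C^j_c(U)$. By Taylor's formula and the vanishing moments of $\psii$,
\begin{equation}
\label{e.taylor}
|c^{(i)}_{n,x}\eta|\le C2^{-nj}\|\eta\|_{C^j}.
\end{equation}
Given a compact subset of $U$, choose an adapted pair $(K,k)$ such that $K$ contains its $2^{-k}R$-neighbourhood. For $\eta\in C^r_c$ supported in this compact set,
\[
\eta=\sum_{x\in\Lambda_k\cap K}(v_{k,x}\eta)\,\phi(2^k(\,\cdot-x))+\sum_{n\ge k}\ \sum_{i,\ x\in\Lambda_n\cap K}(c^{(i)}_{n,x}\eta)\,\psii(2^n(\,\cdot-x)).
\]
By \eqref{e.taylor} with $j=r$, the series converges in $C^{r-1}_c(U)$. Since $C^r_c(U)$ is dense in $C^{r-1}_c(U)$, so is the span of $\mathscr T(U)$. We now pair the series with a distribution $f$, and use \eqref{e.taylor} with $j=r-1$ and the lower bound on the weight. This gives
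\[
|\la f,\eta\ra|\le C\|\eta\|_{C^{r-1}}\Big(\max_{x\in\Lambda_k\cap K}|v_{k,x}f|+\sum_{n\ge k}2^{-n(r-1)}D_{n,K,1}f\Big)\le C\|\eta\|_{C^{r-1}}\|f\|_{K,k}.
\]
By diagonal extraction, every bounded sequence in $\Bw(U)$ thus has a subsequence that converges weakly to a distribution, and in particular coefficient by coefficient. It follows that $\Bw(U)$ is isomorphic to a closed subspace of a countable product of separable Banach spaces of sequences. It is therefore a separable Fr\'echet space. Under the uniform tail condition of the lemma, convergence of the coefficients implies convergence in every seminorm. This proves relative compactness.
\end{proof}

For the equicontinuity, we use the following facts from \cite[Propositions~2.16, 2.19 and~2.22]{fm}. For $\al\in[-1,0)$, the topology of $\Cl{\al}(U)$ is given by the seminorms $\|\chi f\|_{\mathcal C^\al}$, $\chi\in C^\infty_c(U)$. Here $\|f\|_{\mathcal C^\al}$ is the supremum of $\lambda^{-\al}\la f,\eta_{\lambda,x}\ra$ over $\lambda\le1$, $x\in\R^2$, and $\eta$ supported in $B(0,1)$ with $\|\eta\|_{C^r}\le1$. Multiplication by $\chi$ is bounded for this norm. Directly from this definition, $\|T_{\mu,z}f\|_{\mathcal C^\al}\le\mu^{\al+1/8}\|f\|_{\mathcal C^\al}$ for $\mu\le1$. Given $\chi\in C^\infty_c(\D)$, choose $\chi'\in C^\infty_c(\D')$ equal to $1$ on $z+\mu\operatorname{Supp}\chi$ for all $\mu\in[\frac12,1]$ and $|z|\le2$. Then
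\[
\|\chi\,T_{\mu,z}f\|_{\mathcal C^\al}=\|\chi\,T_{\mu,z}(\chi'f)\|_{\mathcal C^\al}\le C\|\chi'f\|_{\mathcal C^\al},
\]
uniformly over such $\mu$ and $z$, as required.

\end{document}
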